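\documentclass[prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Universal $N$-Body Droplets Tied to Every Efimov Trimer of a Heavy Core}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Efimov trimers carry universal $N$-body droplets when bosons of mass $m$ interact resonantly with a heavy core of mass $M$. For each $N\ge4$ and all sufficiently small $m/M$, every trimer of the zero-range theory has an $N$-body resonance attached to it. Its energy is a fixed multiple of the trimer energy, and its relative width is exponentially small in $M/m$. As $m/M\to0$ the multiples tend to constants $1<c_4<c_5<\cdots$, which an explicit integral operator determines. They obey $c_4>1500$ and $\ln c_N=2\pi N+O(N^{11/12})$. Droplets tied to excited trimers were previously known from numerical calculations on a few particles.
\end{abstract}

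\maketitle

Three particles with resonant short-range interactions bind into a geometric series of trimers, whose position is set by one three-body parameter~\cite{efimov,braaten}. The same parameter is expected to govern larger systems. Each trimer should head an \emph{Efimov family} of $N$-body droplets, with energies that are fixed multiples of its own. This is hard to establish because the droplets of an excited trimer can decay into deeper clusters. They are resonances, and the variational principle does not apply to them.

The evidence so far is numerical. Two tetramers per trimer were found in Refs.~\cite{platter,greene}, and their energies and widths are known accurately~\cite{deltuva}. Von Stecher~\cite{source} identified five- and six-boson resonances attached to an excited trimer, at about $10.1$ and $16.3$ times its energy. Later calculations reach larger $N$ for the lowest family~\cite{carlson,madeira}. For a few bosons that are resonant with one impurity, states tied to Efimov trimers were computed in Refs.~\cite{blumeyan,yoshida,blume}. For an infinitely heavy impurity there is no Efimov effect, and Shi \emph{et al.}~\cite{shi} showed that the bosons then have an effective interaction that runs logarithmically. We know of no published proof, for any Efimov system, that an excited trimer carries a droplet, even at $N=4$.

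In this article we give such a proof for every $N$ and every trimer. The system consists of bosons that are resonant with a heavy core, and the mass ratio is the small parameter. The core may be a heavy atom. It may also stand for a compact cluster of the same bosons, which gives heavy analogues of the cluster-atom-atom trimers of Ref.~\cite{source}. We treat it as a point particle. The case of equal masses with all pairs resonant is not covered.

Consider $n=N-1$ identical bosons of mass $m$ and a core of mass $M$. Each boson has a zero-range interaction of infinite scattering length with the core, and the bosons do not interact with each other. We remove the center of mass and set $\hbar^2/2\mu=1$, where $\mu$ is the boson-core reduced mass. The kinetic energy is
\begin{equation}
h(p)=\sum_i \mathbf p_i^2+2\nu\sum_{i<j}\mathbf p_i\cdot\mathbf p_j,\qquad \nu=\frac{m}{m+M}=\sin\varphi .
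\end{equation}
A state of energy $E=-\kappa^2$ has the form $\psi=\sum_i\xi(\hat p_i)/(h+\kappa^2)$, where $\hat p_i$ lists all momenta except $\mathbf p_i$ and $\xi$ is symmetric.

For a pair of bosons $(1,j)$, let $q$ denote the $n-2$ spectator momenta and $\mathbf Q$ their sum. With $\tilde{\mathbf p}=\mathbf p+\nu\mathbf Q/(1+\nu)$,
\[
h+\kappa^2=\tilde p_1^2+\tilde p_j^2+2\nu\,\tilde{\mathbf p}_1\cdot\tilde{\mathbf p}_j+\kappa_j^2,\qquad
\kappa_j^2=\kappa^2+h_2(q),\qquad h_2=h(q)-\frac{2\nu^2Q^2}{1+\nu}.
\]
Put $W^2=\kappa^2+\min_{\mathbf p_1}h=\kappa_j^2+\tilde p_j^2\cos^2\varphi$ and $u(\mathbf p_2,\dots,\mathbf p_n)=W^{1/2}\xi$. The Bethe-Peierls condition gives the Skorniakov--Ter-Martirosian equation~\cite{stm},
\begin{equation}\label{stm}
u=\sum_{j=2}^nK_ju,\qquad
K_j(\mathbf p,\mathbf p')=\frac{1}{2\pi^2\sqrt{WW'}\,(p^2+p'^2+2\nu\,\mathbf p\cdot\mathbf p'+\kappa_j^2)},
\end{equation}
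where $K_j$ acts on $\tilde{\mathbf p}_j$ alone. The three-body parameter $\kappa_*$ enters through the usual condition~\cite{danilov,braaten}. As $\tilde p_j\to\infty$ at fixed $q$, up to a square-integrable remainder,
\begin{equation}\label{bc}
u\propto \tilde p_j^{-3/2}\sin\!\big[s_0\ln(2\tilde p_j\cos\varphi/\kappa_*)\big].
\end{equation}
The Efimov exponent is $s_0\simeq4\nu/(\sqrt3\pi)$ at small $\nu$. The trimer energies are $E_3^{(l)}=-\kappa_*^2e^{2\pi l/s_0}$, with $l\in\mathbb Z$.

As in Ref.~\cite{source}, resonances are defined by complex scaling~\cite{balslev}. Write $E=E_R-i\Gamma/2=-\kappa_*^2e^{2\lambda}$. Equations (\ref{stm}) and (\ref{bc}) are homogeneous in the momenta, $\kappa$ and $\kappa_*$. Rotating the momenta therefore amounts to keeping them real and setting $\kappa=e^{i\theta}$, $\kappa_*=\kappa e^{-\lambda}$. A resonance is a value of $\lambda$ at which the rotated equations have a solution in the space $\mathcal H_+$ defined below. That space contains no additional parameter, and the resulting $\psi$ is square integrable.

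\medskip
{\it Universal droplets.}--
Let $d=N-3$. On functions of $q\in\mathbb R^d$ define
\begin{equation}\label{A}
\mathcal A_Nf=-\tfrac12\ln(1+q^2)\,f+\sum_j\int\frac{f\,dq_j'}{\sqrt{1+q^2+q_j'^2}}
+\frac1{2\pi}\sum_{i<j}\int\frac{f\,dq_i'\,dq_j'}{1+q^2+q_i'^2+q_j'^2}.
\end{equation}
In each integral, the primed variables replace the corresponding arguments of $f$. Let $\lambda_N$ be the top of the spectrum of $\mathcal A_N$ on $L^2(\mathbb R^d)$, with $\lambda_3=0$.

\medskip\noindent
{\bf Theorem.} {\it Fix $N\ge4$. There are $\nu_N,\gamma,C>0$ such that, for $0<\nu<\nu_N$, every trimer carries an $N$-body resonance with $L^\pi=0^+$ and
\begin{equation}
E_N^{(l)}=c_N(\nu)\,E_3^{(l)},\qquad 0\le\Gamma\le Ce^{-\gamma M/m}\,|E_N^{(l)}|.
\end{equation}
The factor $c_N(\nu)$ depends on neither $l$ nor $\kappa_*$, and it tends to $c_N=e^{2\lambda_N}$ as $\nu\to0$. The limits satisfy}
\begin{equation}
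1500<c_4<c_5<c_6<\cdots,\qquad \ln c_N=2\pi N+O(N^{11/12}).
\end{equation}

The ratio $e^{2\pi/s_0}$ between consecutive trimers diverges as $\nu\to0$. On a logarithmic scale, each droplet thus lies much closer to its own trimer than to the next one. At large $N$, each added boson multiplies the energy by $e^{2\pi}\approx535$ on geometric average. The cause is an asymptotically free attraction, the mechanism that Hammer and Son found for two-dimensional droplets~\cite{son}.

The proof has four steps. We first reduce the problem to an equation for a three-body amplitude. We then identify this equation at $\nu=0$, and analyze $\mathcal A_N$. Last, we control the decay channels into deeper trimers. Constants may depend on $N$ and on the fixed angle $\theta$, except in the large-$N$ estimates of Lemma~4.

\medskip
{\it Reduction to a three-body amplitude.}--
A single $K_j$ is diagonalized by the substitution of Minlos and Faddeev~\cite{minlos,gogolin}. Put $\tilde p_j\cos\varphi=\kappa_j\sinh x$, and write an $s$ wave as $u=Jf(x)$ with $J=(\cos\varphi/4\pi W)^{1/2}/\tilde p_j$. For real $\kappa$ this is a unitary map to $L^2(0,\infty)$. The denominators factorize,
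\[
p^2+p'^2\pm2\nu pp'+\kappa_j^2\propto[\cosh(x+x')\mp\nu][\cosh(x-x')\pm\nu].
\]
Hence $K_j$ convolves the odd extension of $f$ with $(2\pi\nu\cos\varphi)^{-1}\ln[(\cosh x+\nu)/(\cosh x-\nu)]$. The Fourier transform of this function is
\[
\hat K(s)=\frac{2\sinh\varphi s}{s\,\sin2\varphi\,\cosh(\pi s/2)}.
\]
As $\nu\to0$ it tends to $\mathrm{sech}(\pi s/2)$. For small $\nu$, the only roots of $\hat K=1$ in $|\mathrm{Im}\,s|\le1/2$ are therefore $\pm s_0$. The singular part of $\hat K/(1-\hat K)$ there is $A/(s^2-s_0^2)$, with $A\to8/\pi^2$. Define
\[
T(x)=\frac1{2\pi}\int_{\mathrm{Im}\,s=1/2}\cos(sx)\,\frac{\hat K}{1-\hat K}\,ds .
\]
This function is even, analytic for $|\mathrm{Im}\,x|\le\pi/4$, and continuous in $\nu$ down to $\nu=0$. For $\mathrm{Re}\,x\ge0$, the residue theorem gives
\[
T=-\frac{A\sin s_0x}{2s_0}+O(e^{-\mathrm{Re}\,x/2}),
\]
also after differentiation. Thus $T''$ is uniformly bounded, and
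\begin{equation}\label{Tb}
|T(x-x')-T(x+x')|\le C|xx'| .
\end{equation}

Let $t_j$ have the $s$-wave kernel $JJ'[T(x-x')-T(x+x')]$, and let it equal $K_j(1-K_j)^{-1}$ on higher partial waves. Let $\sigma_j=\sqrt A\,J\sin(s_0x)/s_0$. Then $(1-K_j)t_j=K_j$ and $K_j\sigma_j=\sigma_j$. These identities hold for real $\kappa$, and by analyticity for all $\kappa$ near $1$.

For a decaying source $v_j$ and any amplitude $\eta_j(q)$, the function $u_j=t_jv_j+\sigma_j\eta_j$ therefore solves $(1-K_j)u_j=K_jv_j$. At large $x$ its $s$ wave is
\[
\sqrt A\,J\,\big[(\sigma_j^Tv_j)\cos s_0x+\eta_j\sin(s_0x)/s_0\big],\qquad \sigma_j^Tv_j=\int\sigma_jv_j\,d^3p_j .
\]
It obeys Eq.~(\ref{bc}) exactly when
\begin{equation}\label{D}
\sigma_j^Tv_j=D\eta_j,\qquad D=\frac{\tan s_0z}{s_0},\qquad z=\lambda+\tfrac12\ln\!\big(1+h_2/\kappa^2\big).
\end{equation}
For $N=3$ there is no source, and $D=0$ gives the trimer energies.

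For $N\ge4$ we use the $u_j$ as Yakubovsky components~\cite{yakubovsky}. We set $u=\sum_ju_j$ and $v_j=(Xu)_j\equiv\sum_{i\ne j}u_i$, so that $u$ solves Eq.~(\ref{stm}). Introduce the weights
\[
k_j=(1+q^2)^{1/2},\qquad y_j=p_j/k_j,\qquad \omega_j=y_j^{-1/4},\qquad P=k_j(1+y_j^2)^{1/2}.
\]
Note that $P$ does not depend on $j$. We write $k$ for $k_j$ when it acts on an amplitude $\eta$.

Let $\mathcal H_+$ consist of the $(u_j)$ with $\omega_ju_j\in L^2$, and $\mathcal H_-$ of the $(v_j)$ with $v_j/\omega_j\in L^2$. For $i\ne j$ we have $k_j\ge p_i$, so $\omega_i\omega_j\ge1$. Hence $X$ is bounded from $\mathcal H_+$ to $\mathcal H_-$. All operators commute with permutations and with $O(3)$, and we take $\eta_j=\eta$ to be symmetric and $0^+$. Eliminating the $u_j$ leaves
\begin{equation}\label{F}
\mathcal F(\lambda)\eta\equiv(D-\mathcal K)\eta=0,\qquad \mathcal K=\sigma^TX(1-tX)^{-1}\sigma .
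\end{equation}
A nonzero $\eta\in L^2$ gives a nonzero $u$, as the large-$x$ behavior shows. It also gives $\|\psi\|^2\le C\int|u/W|^2<\infty$, because $1/|W|\le C\omega_j$.

\medskip\noindent
{\bf Lemma 1.} {\it For small $\nu$ and $|\kappa-1|$, the operator $\mathcal K$ is bounded, analytic in $\kappa$, and self-adjoint at $\kappa=1$. It converges in norm as $\nu\to0$. For some $\delta>0$, both $k^\delta\mathcal Kk^{-\delta}$ and $k^\delta[\mathcal K(\kappa)-\mathcal K(1)]k^\delta$ are uniformly bounded.}

\smallskip\noindent
{\it Proof.} Measure $\mathbf p_j$ in units of $k_j$. Then $t_j$ and $\sigma_j$ depend on $q$ only through $\kappa_j/k_j=1+O(\nu+|\kappa-1|)$ and through the shift $(\tilde{\mathbf p}_j-\mathbf p_j)/k_j=O(\nu)$.

Put $\bar\omega=\omega_j(1+y_j^2)^{1/16}$ and $\varsigma(y)=(1+y)^{-3/2}\ln(2+y)$. We have $|\sigma_j|\le C\varsigma$. By Eq.~(\ref{Tb}), the $s$-wave kernel of $t_j$ is bounded by $C\varsigma(y)\varsigma(y')$. Since $\bar\omega\varsigma\in L^2(\mathbb R^3)$, dominated convergence applies. It shows that $\bar\omega\sigma_j$ and the $s$-wave part of $\bar\omega t_j\bar\omega$ are continuous in all parameters, in the Hilbert-Schmidt norm.

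On higher partial waves, the kernel of $K_j$ is at most $C\nu$ times the full kernel at $\nu=0$, $\kappa=1$. The latter remains a bounded operator when multiplied by $\bar\omega$ on either or both sides. This part of $\bar\omega t_j\bar\omega$ is therefore $O(\nu)$.

Since $k_j$ commutes with $t_j$, it follows that $P^\delta tXP^{-\delta}$ tends in norm to the static operator $tX$ as $\nu\to0$, $\kappa\to1$ and $\delta\to0$. Lemma~2 below shows that the static $1-tX$ is invertible. A Neumann series then gives the inverse on $\mathcal H_+$, with or without the weights $P^{\pm\delta}$. At $\kappa=1$ all kernels are real and symmetric, so $\mathcal K$ is self-adjoint.

Finally, $\kappa_j/k_j$ depends on $\kappa$ only through $\kappa^2/k_j^2$. By Cauchy's estimate, $t_j(\kappa)-t_j(1)$ and $\sigma_j(\kappa)-\sigma_j(1)$ gain a factor $k_j^{-2}$. They can thus absorb a positive power $\delta$ of the weight on each side. The resolvent identity gives the last claim. $\square$

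\medskip
{\it The static core.}--
In this section $\nu=0$ and $\kappa=1$. Then $K_j\ge0$, its kernel is positive, and it acts only on $s$ waves.

Suppose $u$ is symmetric and radial in each momentum. It defines a function $\chi=\sum_i\chi_i\propto r_1\cdots r_n\psi$ on the orthant $r_i>0$, which solves $\Delta\chi=\chi$. The term $\chi_1$ is a superposition of the modes $e^{-Wr_1}\prod_{i\ge2}\sin p_ir_i$. Its value on the face $r_1=0$ has the unitary sine transform $\xi\prod_{i\ge2}(\sqrt{4\pi}p_i)$. The other $\chi_i$ are its permuted copies.

In this representation, $\chi$, $-\partial_1\chi_1$ and $\partial_1\chi_j$ on that face correspond to $W^{-1/2}u$, $W^{1/2}u$ and $W^{1/2}K_ju$. Green's formula gives
\begin{equation}\label{en}
\mathcal E[\chi]\equiv\int(|\nabla\chi|^2+|\chi|^2)=n\,\Big\langle u,\Big(1-\sum_jK_j\Big)u\Big\rangle .
\end{equation}

\noindent
{\bf Lemma 2.} {\it The static operator $1-tX$ is invertible on $\mathcal H_+$.}

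\smallskip\noindent
{\it Proof.} We first prove the Hardy-type inequality
\begin{equation}\label{hardy}
1-\sum_jK_j\ge c\sum_jb_j^2,\qquad b_j^2=y_j^{1/2}(1+y_j^2)^{-1/2}.
\end{equation}
Replace $u$ by the root mean square of its images under permutations and under separate rotations of the momenta. This preserves the diagonal terms. By the Cauchy-Schwarz inequality it cannot decrease $\langle u,\sum K_ju\rangle$. So we may assume that $u$ is symmetric and radial.

Let $\zeta$ be the value of $\chi$ on the face $r_1=0$. Minimizing over the dependence on $r_1$ gives $\mathcal E[\chi]\ge\langle\zeta,W\zeta\rangle$, with $W$ now acting in the \emph{cosine} representation. On the other hand, $\langle u,b_j^2u\rangle=\langle\zeta,(p_jk_j)^{1/2}\zeta\rangle$ in the sine representation, and
\[
(p_jk_j)^{1/2}\le p_j^{1/2}\Big(1+\sum_{i\ne j}p_i^{1/2}\Big).
\]
In each variable, the sine and cosine transforms differ by a Hilbert transform. That transform is bounded on $L^2(|p|^{1/2}dp)$~\cite{hardy}. We may therefore pass to the cosine representation at the cost of a constant. There each term on the right is at most $W$, which proves Eq.~(\ref{hardy}).

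In the variable $x$, the kernel of $K_j$ is
\[
\frac1\pi\big[\mathrm{sech}(x-x')-\mathrm{sech}(x+x')\big]\le C\min(1,x)\min(1,x')\,e^{-|x-x'|}.
\]
Since $y_j=\sinh x$, the operator $\omega_jK_jb_j^{-1}$ is bounded. For $0<r<1$ put
\[
t_j^{(r)}=rK_j(1-rK_j)^{-1},\qquad S_r=\Big(1-r\sum_jK_j\Big)^{-1}.
\]
Direct multiplication shows that
\begin{equation}\label{Y}
(1-t^{(r)}X)^{-1}=1+Y_rX,\qquad (Y_r)_{ij}=rK_i\delta_{ij}+r^2K_iS_rK_j .
\end{equation}
By Eq.~(\ref{hardy}), $\omega_jK_jS_r^{1/2}$ is bounded uniformly in $r$. Hence so is $Y_r:\mathcal H_-\to\mathcal H_+$.

The kernel of $t_j^{(r)}$ is $\frac2\pi\int_0^\infty\sin sx\,\sin sx'\,\frac{r\hat K}{1-r\hat K}\,ds$. It is bounded by $Cxx'$ and converges to the kernel of $t_j$ as $r\to1$. Thus $t^{(r)}X\to tX$ in norm. Since the inverses are uniformly bounded, the limit is invertible. $\square$

\medskip\noindent
{\bf Lemma 3.} {\it On symmetric radial amplitudes, $\mathcal K-\ln k$ is unitarily equivalent to $\mathcal A_N$ restricted to symmetric functions that are even in each variable. On the orthogonal complement, $\mathcal K-\ln k\le\max_{N'<N}\lambda_{N'}$.}

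\smallskip\noindent
{\it Proof.} Let $e(r_3,\dots,r_n)$ be real, symmetric and smooth, with compact support in the open orthant. Let $\eta$ be the radial amplitude given by its sine transform. Put $v=X\sigma\eta$ and $g=\sum_jK_jv_j$. Equation (\ref{Y}) and $K_j\sigma_j=\sigma_j$ give
\begin{equation}\label{form}
(n-1)\langle\eta,\mathcal K\eta\rangle=\Big\langle\sum_j\sigma_j\eta_j,\,g\Big\rangle+\lim_{r\to1}\langle g,S_rg\rangle .
\end{equation}

Let $G$ be the Macdonald function of order zero, so that $G(a)=-\ln a+\mathrm{const}+o(1)$ as $a\to0$. Define
\[
\chi^{\rm D,N}_{12}=G\Big(\sqrt{r_1^2+r_2^2}\,\sqrt{1-\Delta_{\rm D,N}}\Big)e ,
\]
where $\Delta_{\rm D,N}$ is the Dirichlet or Neumann Laplacian of the spectators. Let $\chi^{\rm D,N}$ be the sums over all pairs. Both have a source of strength $\pi e/2$ on each edge $r_i=r_j=0$.

Their difference $\Phi=\chi^{\rm N}-\chi^{\rm D}$ comes from image sources outside the orthant. It is smooth and exponentially decaying, and $-\partial_i\Phi=\partial_i\chi^{\rm D}$ on the face $r_i=0$. Green's formula gives
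\begin{equation}\label{green}
\frac\pi2\sum_{\rm edges}\int e\,\Phi=\sum_i\int_{r_i=0}(\chi^{\rm D}+\Phi)\,\partial_i\chi^{\rm D}.
\end{equation}

Consider the left side. On the edge $r_1=r_2=0$, all terms of $\chi^{\rm D}$ other than $\chi^{\rm D}_{12}$ vanish. The difference $\chi_{12}^{\rm N}-\chi_{12}^{\rm D}$ gives $[\frac12\ln(1-\Delta_{\rm D})-\frac12\ln(1-\Delta_{\rm N})]e$. The even extension of $\chi^{\rm N}_{ij}$ to $\mathbb R^n$ is $2\pi(1-\Delta)^{-1}[\delta(r_i)\delta(r_j)e]$. After a Fourier transform, the pairs $(1,j)$ and $(2,j)$ give the single integrals of Eq.~(\ref{A}), and the spectator pairs give the double integrals. The left side is thus
\[
\tfrac\pi4\,n(n-1)\,\langle e,(\mathcal A_N+\ln k)e\rangle,
\]
with $\mathcal A_N$ in the cosine representation and $k$ in the sine representation.

Consider next the right side. Since $\int_0^\infty G(k_jr)\sin(p_jr)\,dr=x/W$, the value of $\chi^{\rm D}$ on the face $r_1=0$ corresponds to $u=\frac{\sqrt\pi}2\sum_j\sigma_j\eta_j$. Only pairs that exclude particle 1 contribute to $\partial_1\chi^{\rm D}$ there, and they give $\frac{\sqrt\pi}2W^{1/2}g$. So the $\chi^{\rm D}$ term is $n\pi/4$ times the first term of Eq.~(\ref{form}).

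By Dirichlet's principle, the $\Phi$ term is the maximum of $2\sum_i\int\chi\,\partial_i\chi^{\rm D}-\mathcal E[\chi]$ over $\chi\in H^1$. The edges have codimension two, so functions vanishing near them are dense in $H^1$. Equation (\ref{en}) then turns the maximum into
\[
\frac{n\pi}4\sup_w\Big[2\langle g,w\rangle-\Big\langle w,\Big(1-\sum_jK_j\Big)w\Big\rangle\Big]=\frac{n\pi}4\lim_{r\to1}\langle g,S_rg\rangle .
\]
Comparison with Eq.~(\ref{form}) proves the first claim on a dense set, which suffices.

A spectator that is not in an $s$ wave is annihilated by its own $t_j$ and $\sigma_j^T$. Its only effect is to add its kinetic energy to $\kappa^2$ in a problem with one boson fewer. By scaling, raising $\kappa$ shifts the spectrum of that problem by $-\ln\kappa$. This proves the second claim. $\square$

\medskip
{\it Energies of the limiting family.}--

\smallskip\noindent
{\bf Lemma 4.} {\it For $N\ge4$, $\lambda_N$ is a simple isolated eigenvalue of $\mathcal A_N$, with a positive eigenfunction. Moreover $\lambda_N>\lambda_{N-1}$, $\lambda_4>3.68$, and $\lambda_N=\pi N+O(N^{11/12})$.}

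\smallskip\noindent
{\it Upper bound.} We use Schur's test: a symmetric positive kernel $I$ satisfies $\langle f,If\rangle\le\int|f|^2\,(Iw)/w$ for any $w>0$. Put $S=1+q^2$ and $a_j=q_j^2/S$. Then $\sum a_j\le1$, and hence $\sum a_j^{1/4}\le d^{3/4}$. For a single integral in Eq.~(\ref{A}), the choice $w=|q_j|^{-1/2}$ gives the ratio $Ca_j^{1/4}$. These terms contribute $O(d^{3/4})$.

For a double integral $I_{ij}$, put $S_{ij}=S-q_i^2-q_j^2$ and take $0<\epsilon\le1$. Split $f=f_<+f_>$, where $f_<$ lives on $q_i^2+q_j^2\le\epsilon S_{ij}$. Writing the denominator as $\int_0^\infty e^{-\tau(\cdots)}d\tau$ shows that $I_{ij}\ge0$. Therefore
\[
\langle f,I_{ij}f\rangle\le(1+\epsilon)\langle f_<,I_{ij}f_<\rangle+(1+\epsilon^{-1})\langle f_>,I_{ij}f_>\rangle .
\]
For $f_<$, bound the kernel by $1/(2\pi S)$ and take $w^{-1}=(q_i^2+\alpha^2)(q_j^2+\alpha^2)$ with $\alpha^2=S_{ij}/d$. The ratio is at most $\frac{\pi d}2(1+\epsilon)(a_i+1/d)(a_j+1/d)$. Its sum over pairs is at most $(1+\epsilon)\pi d$.

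For $f_>$, the choice $w=|q_iq_j|^{-1/2}$ gives the ratio $C(a_ia_j)^{1/4}$. Here one of $a_i,a_j$ exceeds $\epsilon/4$, which can hold for at most $4/\epsilon$ indices. Altogether the integral terms of $\mathcal A_N$ are bounded, and
\[
\lambda_N\le(1+\epsilon)^2\pi d+C\epsilon^{-2}d^{3/4}.
\]
Now choose $\epsilon=d^{-1/12}$.

\smallskip\noindent
{\it Lower bounds.} Take $f=\prod_j\phi(q_j)$ with $\phi=\sqrt{2/\pi}/(1+q^2)$. Then $\int\phi^2=\int q^2\phi^2=1$ and $(\int\phi)^2=2\pi$. By Jensen's inequality, the logarithm costs at most $\frac12\ln(1+d)$. In $\langle f,I_{ij}f\rangle$, restrict $q_i,q_j,q_i',q_j'$ to $[-d^{1/3},d^{1/3}]$ and apply Jensen's inequality to the other variables. Each pair then gives at least $(2\pi/d)[1-O(d^{-1/3})]$. Hence $\lambda_N\ge\pi d-O(d^{2/3})$.

For $N=4$ take $f=(1+q^2)^{-1/2}$, whose squared norm is $\pi$. Substitute $q=\sinh x$ and $q'=\sinh x'$, so that $1+q^2+q'^2=\cosh(x+x')\cosh(x-x')$. The integral factorizes and gives, in terms of Euler's beta function,
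\[
\lambda_4\ge\frac{B(\frac14,\frac12)^2}{2\pi}-\ln2>3.68 .
\]

\noindent
{\it Binding.} We use induction on $N$. Multiply the positive ground state of $\mathcal A_{N-1}$ by the normalized indicator function of $|q_d|\le\epsilon$. The terms of $\mathcal A_N$ that do not integrate over $q_d$ give $\lambda_{N-1}-O(\epsilon^2)$. The single integral over $q_d$ gives at least $c\epsilon$, and the remaining terms are positive. So $\lambda_N>\lambda_{N-1}$.

It remains to show that the essential spectrum does not exceed $\lambda_{N-1}$. The logarithm grows while the integral terms are bounded. With an arbitrarily small error, we may therefore restrict $q$ to a large cube. There we approximate the kernels and the logarithm uniformly by step functions on a fine grid.

Let $\Pi_j$ be the projector on step functions of $q_j$, which has finite rank in that variable. The approximate operator commutes with every $\Pi_j$. On the range of $1-\Pi_j$, all integrals over $q_j$ vanish. What remains approximates $\mathcal A_{N-1}$ with $1$ replaced by $1+q_j^2$, and by scaling that operator is at most $\lambda_{N-1}$. The common range of the $\Pi_j$ is finite dimensional, so the claim follows.

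Thus $\lambda_N$ is an isolated eigenvalue. The kernels are positive and together connect all values of $q$. By the Perron-Frobenius argument, the eigenfunction is unique and positive. It is then also even and symmetric. $\square$

\medskip
{\it Resonances and widths.}--
At $\nu=0$, Eq.~(\ref{F}) involves $\mathcal F_0=D_0-\mathcal K_0$, with $D_0=\lambda+\frac12\ln(1+q^2/\kappa^2)$. By Lemmas 3 and 4, $\lambda_N$ is a simple isolated root of $\mathcal F_0$ at $\kappa=1$. Choose $\rho\le1/2$ smaller than half the gap, and fix $0<\theta\ll\rho$.

Let $\kappa$ move near the arc from $1$ to $e^{i\theta}$. Then $\mathcal F_0$ changes by a small bounded term, so the disc $|\lambda-\lambda_N|\le\rho$ still contains exactly one root. This root is analytic in $\kappa$. A real rescaling of $\kappa$ is a unitary dilation and cannot move it. It therefore stays at $\lambda_N$.

For $\nu>0$, $D$ is not close to $D_0$. It has poles and zeros at exponentially large $k$, and the zeros are the thresholds of the deeper trimers. We compare $\mathcal F$ with an auxiliary operator $\hat{\mathcal F}=\hat D-\mathcal K$ that has no such thresholds. Here $\hat D$ is obtained from $D$ by the replacement
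\[
z\to-\ln\big(e^{-z}+e^{-1/s_0}\big).
\]
For each of $\mathcal F$, $\hat{\mathcal F}$ and $\mathcal F_0$, define
\[
B=\mathcal F-iC_0k^{-2\delta},\qquad Z=1+iC_0k^{-\delta}B^{-1}k^{-\delta},
\]
with one large constant $C_0$. If $B$ is invertible, then $\eta\mapsto k^{-\delta}\eta$ identifies the null spaces of $\mathcal F$ and $Z$. We now bound the three inverses uniformly in $\nu$.

On the disc and near the arc, the real parts of $\hat D$ and $D_0$ exceed $\min(\ln k,1/s_0)-C$, and their imaginary parts are bounded. For large $C_0$ and small $\nu$, it follows that $\mathrm{Re}(e^{i\pi/4}\hat B)\ge1$ and $\mathrm{Re}(e^{i\pi/4}B_0)\ge1$. By Lemma 1, the same holds after conjugation by $k^\delta$.

For $B$, take $\kappa=e^{i\theta}$, and let $\Omega$ be the part of the disc with $\mathrm{Im}\,\lambda\le\theta/4$. Beyond a fixed value of $k$ we have $\mathrm{Im}\,z\le-\theta/2$. For $b>0$,
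\[
\mathrm{Im}\tan(a-ib)\le-\tanh b,\qquad |\tan(a-ib)|\le\coth b .
\]
Hence $\mathrm{Im}\,D\le-\theta/4$ and $|D|\le Cs_0^{-2}$ at those $k$. At smaller $k$, $D$ is uniformly bounded. Lemma 1 gives $\pm\mathrm{Im}\,\mathcal K\le Ck^{-2\delta}$. For large $C_0$ we obtain
\begin{equation}
\mathrm{Im}\,B\le-\theta/4,\qquad \|B^{-1}\|\le4/\theta .
\end{equation}
This single estimate controls all the deep channels.

Next we compare the operators. As $\nu\to0$, $\hat D\to D_0$ locally uniformly in $q$, and both are $O(1+\ln k)$. Hence $\|(\hat D-D_0)k^{-\delta}\|\to0$.

For $\ln k\le1/(2s_0)$ we have $|D-\hat D|\le Ce^{-1/(2s_0)}$. For larger $k$ we have $|D-\hat D|\,k^{-\delta}\le Cs_0^{-2}e^{-\delta/(2s_0)}$. The resolvent identity now gives
\begin{equation}\label{cmp}
\|\hat Z-Z_0\|\to0\ \text{ on the disc},\qquad \|Z-\hat Z\|\le Ce^{-\gamma/\nu}\ \text{ on }\Omega .
\end{equation}

We apply the operator Rouch\'e theorem~\cite{gohberg}. It states that an analytic Fredholm family, invertible on a circle, keeps its number of roots inside the circle under perturbations that are small enough in norm. Roots are counted with multiplicity. The family $Z_0$ is Fredholm, and $Z_0^{-1}=1-iC_0k^{-\delta}\mathcal F_0^{-1}k^{-\delta}$ has only a simple pole of rank one at $\lambda_N$. For small $\nu$, therefore, $\hat{\mathcal F}$ has exactly one root $\hat\lambda$ in the disc, and $\mathcal F$ has exactly one root $\lambda_N(\nu)$ in $\Omega$. Both are simple and tend to $\lambda_N$.

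The dilation argument shows that $\hat\lambda$ is constant along the whole arc. At $\kappa=1$ we have $\hat{\mathcal F}(\lambda)^\dagger=\hat{\mathcal F}(\bar\lambda)$, so this unique root is real. The maximum principle, applied to $(\lambda-\hat\lambda)\hat Z^{-1}$, gives $\|\hat Z^{-1}\|\le C/|\lambda-\hat\lambda|$. Together with Eq.~(\ref{cmp}), this implies
\begin{equation}
|\mathrm{Im}\,\lambda_N(\nu)|\le|\lambda_N(\nu)-\hat\lambda|\le Ce^{-\gamma/\nu}.
\end{equation}

This root is a pole of the continued physical amplitude. At $\kappa=1$, $\mathcal F$ is strictly dissipative, and so invertible, on the physical side $\mathrm{Im}\,\lambda<0$. For $\mathrm{Im}\,\lambda\le-\rho/2$ it is invertible along the whole arc. There the matrix elements of $\mathcal F^{-1}$ between dilation-analytic vectors do not depend on the angle. The rotated operator thus supplies their continuation through $\Omega$. Since such vectors are dense, the pole appears in some matrix element. Hence $\mathrm{Im}\,\lambda_N(\nu)\ge0$, which means $\Gamma\ge0$.

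Finally, $\mathcal F$ is periodic in $\lambda$ with period $\pi/s_0$. So $\lambda_N(\nu)+\pi l/s_0$ is a root for every integer $l$. Setting $c_N(\nu)=e^{2\lambda_N(\nu)}$ and using Lemma 4 completes the proof of the theorem.

\medskip
In conclusion, for bosons that are resonant with a sufficiently heavy core, every Efimov trimer carries an $N$-body droplet whose energy is fixed by the three-body parameter. The droplets are exponentially long lived, and their limiting energies follow from the single operator $\mathcal A_N$. This establishes, in one Efimov system and for arbitrary $N$, the family structure that Ref.~\cite{source} found numerically up to $N=6$. The threshold $\nu_N$ depends on $N$ and has not been computed, so the constants $c_N$ are asymptotic values and need not be accurate at moderate mass ratios. A corresponding proof for identical bosons with all pairs resonant remains open.

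\end{document}
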